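\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[authoryear,round]{natbib}
\usepackage{sectsty}
\sectionfont{\centering\normalsize}
\subsectionfont{\normalsize}

\newtheorem{thm}{Theorem}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\real}{\mathbb{R}}
\newcommand{\pool}{\text{poolCDF}}
\newcommand{\modavg}{\text{modAvg}}
\let\hat\widehat

\title{\bf A Short Proof of Coverage for CDF Pooling\\
in Two-Layer Hierarchical Models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the CDF pooling prediction set of Dunn, Wasserman, and Ramdas for an
observation from a new group. Their theorem says that, for continuous outcomes
and arbitrary fixed group sizes, its coverage tends to $1-\alpha$ as the number
of groups $k$ grows. The original proof establishes convergence of the pooled
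CDF, then of its quantiles, and then of the coverage. We give a proof of a few
lines that needs none of these steps. Redrawing one group moves the pooled CDF
by at most $1/k$ and turns the discarded observations into test points. It
follows that the coverage is within $2/k$ of $1-\alpha$ for every $k$, and the
constant $2$ cannot be lowered. The bound on undercoverage does not need
continuity. We also recover the two supervised versions of the theorem, with a
necessary correction to their continuity hypothesis.
\end{abstract}

\noindent{\it Keywords:} conformal prediction, grouped data, sample quantiles,
stability.

\section{INTRODUCTION}\label{sec:intro}

Let $P_1,\ldots,P_{k+1}$ be independent random distributions on $\real$ with a
common law $\Pi$. Given these distributions, draw independent observations as
follows: a group $\mathcal{D}_j=(Y_{j1},\ldots,Y_{jn_j})$ from $P_j$ for each
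$j\leq k$, and a test point $Y$ from $P_{k+1}$. The sizes $n_j\geq 1$ are
arbitrary nonrandom integers. For $\alpha\in(0,1)$, the aim is to build a set
from $\mathcal{D}_1,\ldots,\mathcal{D}_k$ that contains $Y$ with probability
close to $1-\alpha$. Throughout, $\Prob$ and $\E$ average over both layers of
sampling.

\citet{dunn} propose to average the empirical CDFs of the groups and to read off
two quantiles. Thus
\[
\hat G(t)=\sum_{j=1}^k\sum_{i=1}^{n_j}\frac{I(Y_{ji}\leq t)}{kn_j},
\qquad
\hat q(a)=\inf\{t\in\real:\hat G(t)\geq a\},
\]
and the prediction set is
$C^\pool(\alpha)=[\hat q(\alpha/2),\hat q(1-\alpha/2)]$. Their Theorem~4 states
that if $Y$ has a continuous distribution, then
\begin{equation}\label{eq:goal}
\Prob\bigl(Y\in C^\pool(\alpha)\bigr)\to 1-\alpha
\qquad\text{as } k\to\infty,
\end{equation}
and that the set can be nontrivial, meaning smaller than the outcome space, for
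all $k$ and $n_j$.

We regard this as the main theorem of that paper. It supports the authors' first
recommendation, it has their longest proof, and their supervised Theorems~7
and~8 reuse that proof. Their subsampling guarantees already follow at once from
standard results, and they set their double conformal method aside as too
conservative.

The original proof of (\ref{eq:goal}) takes three steps. A variance bound shows
that $\hat G$ converges pointwise. An $\epsilon$--$\delta$ argument passes to the
quantiles. A further limiting argument passes to the coverage. We replace all
three by a comparison, at fixed $k$, between the test point and the training
points. The only property of the model that we use is
\begin{equation}\label{eq:H}
\mathcal{D}_1,\ldots,\mathcal{D}_k,Y\text{ are independent, and each $Y_{ji}$
has the same distribution as $Y$.}
\end{equation}

\subsection{Related Work}

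Conformal prediction obtains coverage from exchangeability \citep{vovk}.
\citet{lee} extend it to exchangeable groups. Their Proposition~1 identifies
one-sided CDF pooling with their hierarchical conformal method at a shifted
level. For almost surely distinct scores, this places the coverage between
$1-\alpha-(1-\alpha)/(k+1)$ and $1-\alpha+(1+\alpha)/(k+1)$. It is the closest
earlier result, and its lower bound is slightly better than ours where it
applies. As those authors point out, however, it requires exchangeable group
sizes, which (\ref{eq:goal}) does not. Fixed sizes are exchangeable only if they
are equal. \citet{noonan} proves a central limit theorem for the coverage of
unweighted quantiles when the groups have bounded size. We have not found an
earlier $O(1/k)$ bound for a new group under arbitrary fixed sizes.

Our technique has clear precedents. Comparing training and test performance by
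redrawing part of the sample is the basic device of algorithmic stability
\citep{bousquet}. The closest earlier argument is the proof of Theorem~4.1 of
\citet{bhattacharyya}. They replace a single observation, shift the level of a
pooled quantile, and average, to obtain a lower bound on coverage for a test
point from a mixture of the \emph{observed} groups. We use the same pattern but
replace a whole group, including its distribution $P_j$, which is what makes the
argument apply to a \emph{new} group. Running it with strict inequalities gives
the matching upper bound. Stability arguments also appear in conformal
prediction for time series \citep{barber} and in conformal risk control
\citep{angelopoulos}. Our proofs do not invoke any of these results.

\subsection{Paper Outline}

Section~\ref{sec:background} records two properties of quantiles.
Section~\ref{sec:unsup} proves (\ref{eq:goal}), and Section~\ref{sec:sup} treats
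the supervised methods. Section~\ref{sec:conclusion} concludes.
Appendix~A holds the proof for model averaging and three examples.

\section{BACKGROUND ON QUANTILES}\label{sec:background}

Let $G$ be the CDF of a distribution with finite support, and write $G(t-)$ for
the mass strictly below $t$. Define $q(b)=\inf\{t\in\real:G(t)\geq b\}$ for every
real $b$. Then $q(b)$ is a support point if $0<b\leq 1$, it is $-\infty$ if
$b\leq 0$, and it is $\infty$ if $b>1$. We put $G(-\infty)=0$ and
$G(\infty-)=1$.

{\bf Mass Below a Quantile.} Since $G(t)<b$ for $t<q(b)$, and since $G$ is right
continuous,
\begin{equation}\label{eq:mass}
G(q(b)-)\leq b\quad\text{for } b>0,
\qquad
G(q(b))\geq b\quad\text{for } b\leq 1.
\end{equation}

{\bf Perturbing the CDF.} Suppose another CDF $G'$, with quantiles $q'$,
satisfies $|G'-G|\leq\delta$ everywhere. Then
$\{G\geq a-\delta\}\supseteq\{G'\geq a\}\supseteq\{G\geq a+\delta\}$, and taking
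infima gives
\begin{equation}\label{eq:shift}
q(a-\delta)\leq q'(a)\leq q(a+\delta).
\end{equation}

\section{UNSUPERVISED CDF POOLING FOR A NEW GROUP}\label{sec:unsup}

\subsection{Redrawing One Group}

For $0<a<1$ the quantile $\hat q(a)$ is one of the observations. Restricting its
infimum to an outcome space $\mathcal{Y}\subseteq\real$, as \citet{dunn} do,
therefore changes nothing. For the same reason, $C^\pool(\alpha)$ lies within the
range of the data, which is their claim of nontriviality. The coverage claim is
contained in the following theorem.

\begin{thm}\label{thm:main}
For all $\Pi$, all $k\geq 1$, all $n_1,\ldots,n_k\geq 1$, and all $a\in(0,1)$,
\begin{equation}\label{eq:onesided}
\Prob\bigl(Y<\hat q(a)\bigr)\leq a+\frac1k
\qquad\text{and}\qquad
\Prob\bigl(Y\leq\hat q(a)\bigr)\geq a-\frac1k .
\end{equation}
Hence $\Prob(Y\in C^\pool(\alpha))\geq 1-\alpha-2/k$. If the distribution of $Y$
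is continuous, then
\[
\Bigl|\Prob\bigl(Y\in C^\pool(\alpha)\bigr)-(1-\alpha)\Bigr|\leq\frac2k ,
\]
and in particular (\ref{eq:goal}) holds.
\end{thm}

\begin{proof}
Let $\hat q^{(j)}$ be the quantile function obtained after replacing
$\mathcal{D}_j$ by an independent copy, that is, by $n_j$ observations from a
fresh draw of $\Pi$. By (\ref{eq:H}), the pairs $(Y,\hat q(a))$ and
$(Y_{ji},\hat q^{(j)}(a))$ have independent coordinates and the same marginals,
so they have the same distribution. The replacement moves $\hat G$ by at most
$1/k$, so (\ref{eq:shift}) gives
\begin{align*}
\Prob\bigl(Y<\hat q(a)\bigr)
 &=\Prob\bigl(Y_{ji}<\hat q^{(j)}(a)\bigr)
 \leq\Prob\bigl(Y_{ji}<\hat q(a+1/k)\bigr),\\
\Prob\bigl(Y\leq\hat q(a)\bigr)
 &=\Prob\bigl(Y_{ji}\leq\hat q^{(j)}(a)\bigr)
 \geq\Prob\bigl(Y_{ji}\leq\hat q(a-1/k)\bigr).
\end{align*}
Average over $j$ and $i$ with the weights $1/(kn_j)$. By the definition of
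$\hat G$ and by (\ref{eq:mass}), the right sides become
\[
\E\bigl[\hat G\bigl(\hat q(a+1/k)-\bigr)\bigr]\leq a+1/k
\qquad\text{and}\qquad
\E\bigl[\hat G\bigl(\hat q(a-1/k)\bigr)\bigr]\geq a-1/k .
\]
This proves (\ref{eq:onesided}). If $Y$ is continuous, then
$\Prob(Y=\hat q(a))=0$ by independence, so the two probabilities in
(\ref{eq:onesided}) are equal and lie within $1/k$ of $a$. Both coverage bounds
now follow from
\[
\Prob\bigl(Y\in C^\pool(\alpha)\bigr)
=\Prob\bigl(Y\leq\hat q(1-\alpha/2)\bigr)-\Prob\bigl(Y<\hat q(\alpha/2)\bigr).
\qedhere
\]
\end{proof}

No constant smaller than $2$ works for all $k$ and $\alpha$ (Example~1 in
Appendix~A). The theorem also shows how to make pooling valid in finite samples.
If $k>2/\alpha$, then $C^\pool(\alpha-2/k)$ has coverage at least $1-\alpha$ for
every $\Pi$ and all group sizes.

\subsection{Comparison with the Limiting Argument}

Avoiding the convergence of quantiles also closes a small gap. Step~2 of the
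original proof takes a continuous CDF to be strictly increasing. When the CDF has
a flat part, the sample quantile can fail to converge (Example~2).
Theorem~\ref{thm:main} shows that (\ref{eq:goal}) is nevertheless true as stated.

If only the limit is wanted, a second short proof keeps the variance bound from
the original Step~1 and drops the other two steps. It evaluates $\hat G$ at the
test point, a familiar device for approximate $p$-values \citep[see,
e.g.,][]{chernozhukov}. Let $F$ be the continuous CDF of $Y$. Since
$\hat q(a)\leq t$ exactly when $a\leq\hat G(t)$, the event
$Y\in C^\pool(\alpha)$ agrees with $\alpha/2\leq\hat G(Y)<1-\alpha/2$ outside the
null event $Y=\hat q(1-\alpha/2)$. Given $Y$, the variable $\hat G(Y)$ is an
average of $k$ independent $[0,1]$-valued variables with mean $F(Y)$, so
$\E[(\hat G(Y)-F(Y))^2]\leq 1/(4k)$. As $F(Y)$ is uniform on $[0,1]$, the law of
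$\hat G(Y)$ converges weakly to the uniform law, and (\ref{eq:goal}) follows.
This route needs the probability integral transform and weak convergence, and it
does not give the rate $1/k$.

\section{SUPERVISED CDF POOLING FOR A NEW GROUP}\label{sec:sup}

Now let the observations be pairs $(X_{ji},Y_{ji})$, and let $(X,Y)$ come from a
new group. \citet{dunn} apply pooling to absolute residuals in two ways. Their
Theorems~7 and~8 assume that $Y$ is continuous, but their proofs use continuity
of the \emph{residual}. Under the printed hypothesis alone, the coverage can
equal $1$ for all $k$ (Example~3). We therefore place the assumption on the
residual.

\subsection{Method 1: Sample Splitting}

Reserve $m\geq 1$ groups in advance, and fit any regression function $\hat\mu$ on
the others, which we denote collectively by $\mathcal{T}$. Let $\hat q$ be the
pooled quantile function of the residuals $|Y_{ji}-\hat\mu(X_{ji})|$ in the
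reserved groups. Put
$C^\pool(x;\alpha)=\{y:|y-\hat\mu(x)|\leq\hat q(1-\alpha)\}$.

\begin{thm}\label{thm:split}
Almost surely,
$\Prob(Y\in C^\pool(X;\alpha)\mid\mathcal{T})\geq 1-\alpha-1/m$. If
$|Y-\hat\mu(X)|$ has a continuous distribution given $\mathcal{T}$, this
probability is also at most $1-\alpha+1/m$, and so it tends to $1-\alpha$ as
$m\to\infty$.
\end{thm}

\begin{proof}
Given $\mathcal{T}$, the $m$ groups of residuals and the test residual satisfy
(\ref{eq:H}). Apply (\ref{eq:onesided}) with $a=1-\alpha$. Under continuity, its
two probabilities coincide.
\end{proof}

The original statement holds $\hat\mu$ fixed as $k$ grows. Here it may also be
refit for each $k$.

\subsection{Method 2: Model Averaging}

The second method uses all $k$ groups to estimate a fixed function $\mu$ by
$\hat\mu$. In \citet{dunn}, $\mu$ is the mean of the group regression functions
under $\Pi$, and $\hat\mu$ is the average of $k$ separate fits. We will not need
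these particular forms. For any function $f$, let $\hat F_{j,f}$ be the empirical
CDF of the residuals $|Y_{ji}-f(X_{ji})|$ in group $j$, and let $\hat q(f;a)$ be
the $a$-quantile of $k^{-1}\sum_j\hat F_{j,f}$. Put
\[
C^\modavg(x;\alpha)=\bigl\{y:|y-\hat\mu(x)|\leq\hat q(\hat\mu;1-\alpha)\bigr\},
\qquad
\Delta_k=\frac1k\sum_{j=1}^k\sup_t\bigl|\hat F_{j,\hat\mu}(t)-\hat F_{j,\mu}(t)\bigr|.
\]

\begin{thm}\label{thm:avg}
Let $|Y-\mu(X)|$ have a continuous distribution. If $\Delta_k$ and
$|\hat\mu(X)-\mu(X)|$ tend to $0$ in probability as $k\to\infty$, then
$\Prob(Y\in C^\modavg(X;\alpha))\to 1-\alpha$.
\end{thm}

The proof, given in Appendix~A, applies Theorem~\ref{thm:main} to the residuals
of $\mu$ and passes to $\hat\mu$ by (\ref{eq:shift}). For both methods the
half-width of the set is an observed residual, so the set is bounded at every
sample size.

\section{CONCLUSION}\label{sec:conclusion}

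The coverage of CDF pooling comes from two facts: a quantile has the right
coverage on the sample that defines it, and no group carries more than $1/k$ of
that sample's weight. This gives an error of at most $2/k$ for continuous
outcomes, however unbalanced the groups are. Since the proof uses only
(\ref{eq:H}), the observations within a group may be dependent in any way. In
practice, lowering $\alpha$ by $2/k$ gives a finite-sample guarantee that uses
all of the data and also applies to discrete outcomes.

\section*{APPENDIX A: MATHEMATICAL DETAILS}

In the setting of \textbf{Theorem~\ref{thm:avg}}, the function $\mu$ is nonrandom
and the test residual $R=|Y-\mu(X)|$ has a continuous distribution.

\begin{proof}[Proof of Theorem~\ref{thm:avg}]
Fix $0<\delta<\min\{\alpha,1-\alpha\}$. Let $B_k$ be the event that
$\Delta_k>\delta$ or $|\hat\mu(X)-\mu(X)|>\delta$, so that $\Prob(B_k)\to 0$.
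Outside $B_k$, the pooled CDFs for $\mu$ and $\hat\mu$ differ by at most
$\delta$, and so do the two test residuals. By (\ref{eq:shift}), outside $B_k$,
\[
R\leq\hat q(\mu;1-\alpha-\delta)-\delta
\;\Longrightarrow\;
Y\in C^\modavg(X;\alpha)
\;\Longrightarrow\;
R\leq\hat q(\mu;1-\alpha+\delta)+\delta .
\]
The residuals of $\mu$ satisfy (\ref{eq:H}). Thus (\ref{eq:onesided}) and
continuity give $|\Prob(R\leq\hat q(\mu;a))-a|\leq 1/k$ for $0<a<1$. Since $R$ is
independent of $\hat q(\mu;a)$, moving this threshold by $\pm\delta$ changes the
probability by at most $\omega(\delta)=\sup_t\Prob(t<R\leq t+\delta)$. Therefore
\[
\Bigl|\Prob\bigl(Y\in C^\modavg(X;\alpha)\bigr)-(1-\alpha)\Bigr|
\leq\frac1k+\delta+\omega(\delta)+\Prob(B_k).
\]
A continuous CDF is uniformly continuous, so $\omega(\delta)\to 0$ as
$\delta\to 0$. Let $k\to\infty$ and then $\delta\to 0$.
\end{proof}

{\bf Example 1: The Constant in Theorem~\ref{thm:main}.} Let $Y$ be continuous,
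let every $n_j=1$, and let $\alpha<\min\{1,2/k\}$. Then $\hat q(a)$ is the
$\lceil ka\rceil$th smallest of $k$ iid observations, so $C^\pool(\alpha)$ runs
from the sample minimum to the sample maximum. The rank of $Y$ among all $k+1$
values is uniform, so the coverage is $(k-1)/(k+1)$. This falls short of
$1-\alpha$ by $2/(k+1)-\alpha$. With $\alpha=k^{-2}$, the shortfall multiplied by
$k$ tends to $2$.

\medskip
{\bf Example 2: A Quantile That Does Not Converge.} Let every $n_j=1$. Let $Y$ be
uniform on $[0,1]$ with probability $\alpha/2$ and uniform on $[2,3]$ otherwise.
The number $N$ of observations in $[0,1]$ is $\text{Binomial}(k,\alpha/2)$. We
have $\hat q(\alpha/2)\leq 1$ if $N\geq k\alpha/2$, and $\hat q(\alpha/2)\geq 2$
otherwise. By the central limit theorem, each case has limiting probability
$1/2$. Hence $\hat q(\alpha/2)$ does not converge in probability to any constant,
although $Y$ has a density.

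\medskip
{\bf Example 3: A Continuous Outcome with a Degenerate Residual.} In every group,
let $Y=X\sim N(0,1)$, and fit least squares through the origin. For both methods
of Section~\ref{sec:sup}, $\hat\mu(x)=\mu(x)=x$ almost surely, all residuals
vanish, and $\Delta_k=0$. The printed hypotheses of Theorems~7 and~8 of
\citet{dunn} hold, with zero noise. Both prediction sets equal $\{x\}$, so their
coverage is $1$ and does not tend to $1-\alpha$.

\end{document}
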